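\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fib}{\mathbf{Fib}}
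\newcommand{\Gp}{\mathbf{Gp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Ses}{\mathbf{Ses}}
\newcommand{\XExt}{\mathbf{XExt}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Sharp and homotopical forms of\\ Yoneda's Classification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cigoli, Mantovani, Metere and Vitale extended Yoneda's Classification Theorem to fiberwise opfibrations over a split fibration. We consider an arbitrary functor whose codomain carries a factorization system, and give necessary and sufficient conditions for the theorem to hold stably under change of base. These conditions involve no cartesian or opcartesian liftings. We then prove a homotopical version, also with a converse, in which classifying spaces replace the sets of connected components of the fibers. As an application, we compute the homotopy groups of the categories of crossed $n$-fold extensions in any Barr-exact category. This gives a non-additive form of Retakh's theorem, and an obstruction theory for weak morphisms of crossed extensions of every length.

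\textbf{Keywords}: regular span, factorization system, localization, crossed extension, cohomology.

\textbf{MSC}: 18A32; 18D30; 18E13; 18G50; 18N60.
\end{abstract}

\section*{Introduction}

Yoneda \cite{Y60} studied $n$-fold extensions through the functor that remembers only their two ends. He isolated two lifting properties of this functor, which define a \emph{regular span}, and deduced from them that the connected components of its fibers depend functorially on both ends. To cover crossed extensions, Cigoli, Mantovani, Metere and Vitale \cite{CMMV} replaced regular spans by \emph{fiberwise opfibrations}
\[
\xymatrix{\cX\ar[dr]_{F}\ar[rr]^P&&\cM\ar[dl]^G\\&\cA}
\]
that is, morphisms in the 2-category $\Fib(\cA)$ of fibrations over $\cA$ which restrict to opfibrations between the fibers. Their Classification Theorem \cite[Theorems 3.2 and 3.10]{CMMV} assumes that $G$ is split. It states that $P=\bar P\cdot Q$, where $Q$ collapses the $P$-vertical arrows and is initial, and $\bar P$ is a discrete opfibration in $\Fib(\cA)$ with fibers $\pi_0\cX_m$.

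Cigoli, Mantovani and Metere \cite{CMM} later removed the splitting hypothesis. They also showed that inverting the vertical arrows, instead of collapsing them, yields a fiberwise opfibration in groupoids. This second factorization underlies the obstruction theory of \cite{Obs} and the cohomology 2-group of \cite{H3}, whose applications concern extensions of length at most $2$. All these results assume the existence of universal liftings, and they retain at most the fundamental groupoid of each fiber. We remove both limitations.

Let $\cM$ carry any orthogonal factorization system, and let $P\colon\cX\to\cM$ be any functor. Theorem \ref{thm:sharp} shows that the Classification Theorem holds for $P$ and all its changes of base \emph{if and only if} $P$ satisfies three conditions on the connected components of liftings of one or two arrows. Thus $F$ need not be a fibration, $P$ need not be cartesian, and the base $\cA$ may be absent altogether. Crossed extensions built on free presentations of groups satisfy the conditions, although they do not form a fiberwise opfibration (Example \ref{ex:free}).

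Theorem \ref{thm:hom} is the homotopical counterpart. Under a hypothesis that again involves no universal liftings, the $\infty$-categorical localization of $\cX$ at the vertical arrows has the classifying spaces $|\cX_m|$ as fibers, and its mapping spaces are spaces of paths in these. The hypothesis is also necessary, if the conclusion is required to persist under change of base and passage to arrow categories. Both converses concern these stable forms: we do not characterize the functors for which a conclusion holds for $P$ alone.

For opfibrations, fiberwise localization is due to Hinich \cite{Hin} and Haugseng \cite{Hau}. Applying it twice settles the case of a fiberwise opfibration (Lemma \ref{lem:fof}); the new points in Theorem \ref{thm:hom} are the weaker hypothesis, the general factorization system and the converse. Related homotopical conditions appear in the relative classifying spaces of Ayala and Francis \cite{AF} and in Hinich's Key Lemma (see \cite[Proposition 3.38]{CLL}). Those results produce localizations that commute with all pullbacks, which already fails for fiberwise opfibrations (Example \ref{ex:poset}). Functors with universal liftings along the two classes of a factorization system are studied by Juran \cite{Jur} and Gei\ss\ \cite{Gei}, from the point of view of straightening.

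To use Theorem \ref{thm:hom} one must know the spaces $|\cX_m|$. For Yoneda extensions their homotopy groups were found by Retakh \cite{Ret} (see also \cite{NR}). Theorem \ref{thm:retakh} does the same for crossed $n$-fold extensions in any Barr-exact category, without projectives or injectives. Corollary \ref{cor:obs} then describes the whole space of weak morphisms between two crossed $n$-fold extensions, for every $n\ge2$.

\tableofcontents

\section{Regular spans over a factorization system}

All categories are small relative to a fixed universe. We write $[n]$ for the ordinal $\{0<\dots<n\}$, and call a functor with domain $[n]$ a \emph{chain}. A functor is a \emph{weak equivalence} if it induces a homotopy equivalence of classifying spaces. Functors with an adjoint are weak equivalences.

Throughout, $(\cL,\cR)$ is an orthogonal factorization system on $\cM$. The letters $l$ and $r$, with or without decorations, denote arrows of $\cL$ and of $\cR$. Every arrow has an essentially unique factorization $rl$, the class $\cL\cap\cR$ consists of the isomorphisms, and $v\in\cL$ whenever $vl\in\cL$. Functor categories $\cM^I$ carry the pointwise factorization system. A \emph{change of base} is a functor $\cN\to\cM$ between categories with factorization systems which preserves both classes.

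Let $P\colon\cX\to\cM$ be a functor. An arrow is \emph{vertical} if $P$ sends it to an identity. For $\sigma\colon I\to\cM$, let $\cX_\sigma$ be the fiber of $P^I\colon\cX^I\to\cM^I$ over $\sigma$. Its objects are the liftings of $\sigma$, and its arrows are the natural transformations with vertical components. In particular we have categories $\cX_m$, $\cX_u$ and $\cX_{(u,v)}$ for an object $m$, an arrow $u$, and an arrow $u$ followed by an arrow $v$.

\begin{Definition}
The functor $P$ is an \emph{ambifibration} if every $l\in\cL$ has an opcartesian lifting at each object over $\dom l$, and every $r\in\cR$ has a cartesian lifting at each object over $\cod r$. It is \emph{discrete} if, in addition, all vertical arrows are identities.
\end{Definition}

The name is borrowed from \cite{Gei}, where a compatible factorization system on $\cX$ is also part of the data. Ambifibrations are isofibrations. They are stable under change of base and, by lifting pointwise, under $P\mapsto P^I$. For an ambifibration, the chosen liftings provide adjoints to the restriction functors
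\begin{equation}\label{eq:restr}
\cX_l\to\cX_{\dom l}\,,\qquad \cX_r\to\cX_{\cod r}\,.
\end{equation}

A fibration $G\colon\cM\to\cA$ determines a factorization system in which $\cL$ consists of the arrows inverted by $G$ and $\cR$ of the $G$-cartesian arrows.

\begin{Proposition}\label{prop:fof}
For the factorization system of a fibration $G$, a functor $P$ is an ambifibration if and only if $P\colon(\cX,GP)\to(\cM,G)$ is a fiberwise opfibration in $\Fib(\cA)$. The discrete ambifibrations are the discrete opfibrations in $\Fib(\cA)$.
\end{Proposition}

\begin{proof}
An arrow lying over a $G$-cartesian arrow is $P$-cartesian if and only if it is $GP$-cartesian. So, if $P$ is an ambifibration, lifting in two steps shows that $GP$ is a fibration and that $P$ is cartesian. Each $P_a\colon\cX_a\to\cM_a$ is an opfibration because $G$-vertical arrows belong to $\cL$.

Conversely, let $P$ be a fiberwise opfibration and let $r\colon m\to Px$. Choose a $GP$-cartesian lifting $\kappa$ of $Gr$ at $x$. Then $P\kappa=r\tau$ for a $G$-vertical isomorphism $\tau$. An opcartesian lifting $\hat\tau$ at $\dom\kappa$ is invertible, and $\kappa\hat\tau^{-1}$ is a cartesian lifting of $r$. In particular isomorphisms lift. Every $l$ is a $G$-vertical arrow followed by an isomorphism, and opcartesian liftings in the fibers are $P$-opcartesian by \cite[Proposition 2.7]{CMMV}. The last statement now follows from \cite[Corollary 2.9]{CMMV}.
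\end{proof}

Regular spans are thus the ambifibrations over $\cA\times\cB$, for the factorization system of the first projection. The next example explains why changes of base must respect the two classes.

\begin{Example}\label{ex:poset}
Let $\cM=[2]$, with $0\to1$ in $\cL$ and $1\to2$ in $\cR$. This is the factorization system of the fibration $[2]\to[1]$ that identifies $0$ and $1$. Let $\cX$ be the poset
\[
x\longrightarrow a\longrightarrow c\longleftarrow b\longrightarrow y\,,
\]
with $x$ over $0$, with $a,b,c$ over $1$, and with $y$ over $2$. Then $P$ is a fiberwise opfibration. Collapsing or inverting the vertical arrows creates an arrow from $x$ to $y$, although $\cX$ has none. So neither operation commutes with pullback along $\{0<2\}\to[2]$.
\end{Example}

\section{The sharp Classification Theorem}

For any functor $P$, let $Q\colon\cX\to\bar\cX$ be the universal functor sending vertical arrows to identities. This is the coidentifier of the identee of $P$, in the language of \cite{CMMV}. Write $P=\bar P\cdot Q$.

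A functor that sends vertical arrows to identities is constant on the components of each $\cX_m$ and each $\cX_u$. Hence $\bar\cX$ has the following presentation. Its objects over $m$ are the elements of $\pi_0\cX_m$, and its generating arrows over $u$ are the elements of $\pi_0\cX_u$. The relations say that the generators over identities are identities, and that $[\eta][\xi]=[\eta\xi]$ for composable arrows $\xi,\eta$ of $\cX$.

\begin{Definition}\label{def:reg}
The functor $P$ is \emph{$\pi_0$-regular} if the following hold for all arrows and composable pairs of the indicated types.
\begin{itemize}
\item[(W1)] The functors (\ref{eq:restr}) are bijective on $\pi_0$.
\item[(W2)] The restriction functors
\[
\cX_{(l,l')}\to\cX_{\dom l}\,,\qquad
\cX_{(r,r')}\to\cX_{\cod r'}\,,\qquad
\cX_{(r,l)}\to\cX_{\cod r}
\]
are surjective on $\pi_0$.
\item[(W3)] The composition functor $\cX_{(l,r)}\to\cX_{rl}$ is surjective on $\pi_0$.
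\end{itemize}
\end{Definition}

Every ambifibration is $\pi_0$-regular: the functors in (W1) have adjoints, and those in (W2) and (W3) are surjective on objects. Under (W1), the two ends of a lifting define maps
\[
l_*\colon\pi_0\cX_{\dom l}\to\pi_0\cX_{\cod l}\,,\qquad
r^*\colon\pi_0\cX_{\cod r}\to\pi_0\cX_{\dom r}\,.
\]

\begin{Theorem}[Sharp Classification Theorem]\label{thm:sharp}
For any functor $P\colon\cX\to\cM$, the following are equivalent:
\begin{itemize}
\item[(i)] $P$ is $\pi_0$-regular;
\item[(ii)] for every pullback $P'$ of $P$ along a change of base, $\overline{P'}$ is a discrete ambifibration.
\end{itemize}
In this case $\bar P$ is faithful, its fiber over $m$ is $\pi_0\cX_m$, and $rl$ lifts to an arrow $c\to d$ of $\bar\cX$ if and only if $l_*c=r^*d$.
\end{Theorem}

\subsection{Necessity of the conditions}

Assume (ii). An arrow $l$ defines a change of base $[1]\to\cM$, where all arrows of $[1]$ are in the left class. Over $[1]$, the presentation shows that the arrows of the quotient over $0\to1$ are exactly the elements of $\pi_0\cX_l$. In a discrete ambifibration $l$ has exactly one lifting at each object, so the first half of (W1) holds. The second half is dual.

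A pair $(l,l')$, $(r,r')$ or $(l,r)$ defines a change of base from $[2]$, with the corresponding factorization system. For a pair $(r,l)$, factor $lr=r'l'$; this square defines a change of base from $[1]\times[1]$, with one class in each direction. So we may assume that $\cM$ is one of these four posets and that $\bar P$ is a discrete ambifibration.

Let $t$ be the longest arrow of $\cM$. For each factorization $t=vu$ into non-identities, put
\[
D(u,v)=\pi_0\cX_u\times_{\pi_0\cX_{\cod u}}\pi_0\cX_v\,.
\]
The set of arrows of $\bar\cX$ over $t$ is obtained from the disjoint union of $\pi_0\cX_t$ and the sets $D(u,v)$ by identifying the two images of each element of each $\pi_0\cX_{(u,v)}$. Consequently, \emph{an element that becomes equal to an element of another summand is in the image of some $\pi_0\cX_{(u,v)}$.}

For $(l,l')$, let $c\in\pi_0\cX_{\dom l}$. By (W1), both $D(l,l')$ and $\pi_0\cX_t$ contain an element with source $c$. These are equal in $\bar\cX$, by uniqueness of liftings. Hence $c$ is in the image of $\pi_0\cX_{(l,l')}$. The case $(r,r')$ is dual.

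For $(r,l)$, each $c\in\pi_0\cX_{\cod r}$ is the middle object of an element of $D(r,l)$. In $\bar\cX$ this element factors through an opcartesian lifting of $l'$, so it equals an element of $D(l',r')$. Hence it comes from $\pi_0\cX_{(r,l)}$, which completes (W2).

For $(l,r)$, each element of $\pi_0\cX_t$ factors in $\bar\cX$ through an opcartesian lifting of $l$. So it equals an element of $D(l,r)$, and (W3) follows. \qed

\subsection{Description of $\bar\cX$}

Assume (i). This condition is inherited by changes of base, so it suffices to treat $P$ itself. By the first two parts of (W2),
\[
(l'l)_*=l'_*l_*\,,\qquad (r'r)^*=r^*r'^*\,.
\]
Identities act trivially. For an isomorphism $i$, the maps $i_*$ and $i^*$ are mutually inverse, since both are read off from $\pi_0\cX_i$.

For $u=rl$, say that $c\in\pi_0\cX_{\dom u}$ and $d\in\pi_0\cX_{\cod u}$ are \emph{$u$-related} if $l_*c=r^*d$. Any other factorization has the form $(ri^{-1})(il)$, and it gives the equivalent condition $i_*l_*c=i_*r^*d$. By (W3), the components of the two ends of any arrow over $u$ are $u$-related.

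Suppose $lr=r'l'$. By the third part of (W2), every $d\in\pi_0\cX_{\cod r}$ contains the middle object of a lifting of $(r,l)$. Its composite shows that $r^*d$ and $l_*d$ are $lr$-related, that is,
\begin{equation}\label{eq:exch}
l'_*r^*=r'^*l_*\,.
\end{equation}

Let $\cD$ have as objects the elements of the sets $\pi_0\cX_m$, and as arrows $c\to d$ the arrows $u$ for which $c$ and $d$ are $u$-related. To see that these compose, take $rl\colon c\to d$ and $r_1l_1\colon d\to e$, and factor $l_1r=r'l'$. The composite in $\cM$ is $(r_1r')(l'l)$, and (\ref{eq:exch}) gives
\[
(l'l)_*c=l'_*r^*d=r'^*l_{1*}d=(r_1r')^*e\,.
\]
So $\cD$ is a category, faithful over $\cM$, with discrete fibers. The arrow $l\colon c\to l_*c$ is opcartesian, because $c$ and $e$ are $vl$-related exactly when $l_*c$ and $e$ are $v$-related. Dually, $r\colon r^*d\to d$ is cartesian. Thus $\cD\to\cM$ is a discrete ambifibration, and taking components defines a functor $Q'\colon\cX\to\cD$ over $\cM$.

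It remains to show that $Q'$ has the universal property of $Q$. Let $H\colon\cX\to\cY$ send vertical arrows to identities. Write $H(c,l)$ for its value on the unique component of $\cX_l$ with source $c$, and $H(r,d)$ for its value on the unique component of $\cX_r$ with target $d$. By (W2), each family is compatible with composition. On isomorphisms the two families agree, in the sense that $H(c,i)=H(i,i_*c)$. It follows that
\[
\bar H(rl\colon c\to d)=H(r,d)\cdot H(c,l)
\]
does not depend on the factorization. By (W3), $\bar HQ'=H$. Applying this equation to the composite of a lifting of $(r,l_1)$ with middle object in $d$, we get
\[
H(d,l_1)\cdot H(r,d)=H(r',l_{1*}d)\cdot H(r^*d,l')\qquad\text{for } l_1r=r'l'\,.
\]
Together with the compatibility of each family with composition, this shows that $\bar H$ is a functor. It is unique, since every arrow of $\cD$ is a composite of two arrows in the image of $Q'$. Hence $\cD\cong\bar\cX$, and Theorem \ref{thm:sharp} is proved. \qed

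\begin{Remark}
Take the factorization system of a fibration $G$, split or not. For $\pi_0$-regular $P$, Proposition \ref{prop:fof} shows that $\bar P$ is a discrete opfibration in $\Fib(\cA)$. By its universal property, $Q$ is left orthogonal to every functor with discrete fibers. If $P$ is a morphism in $\Fib(\cA)$, then $Q$ and the diagonal fillers are cartesian, because discrete opfibrations in $\Fib(\cA)$ reflect cartesian arrows. So $Q$ is initial. For fiberwise opfibrations this recovers \cite[Theorems 3.2 and 3.10]{CMMV} and their non-split form in \cite{CMM}.
\end{Remark}

\section{The homotopical Classification Theorem}

In this section $P$ is an isofibration. Let $\wt\cX$ be the $\infty$-categorical localization of $\cX$ at the vertical arrows, or equivalently at the arrows inverted by $P$. Let $\wt P\colon\wt\cX\to\cM$ be the induced functor. For $\infty$-categories, fibers and categories of liftings are taken in the homotopical sense. The results we quote are stated in the Appendix.

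A functor $\cY\to\cM$ from an $\infty$-category is a \emph{groupoidal ambifibration} if its fibers are spaces, and it has opcartesian liftings of the arrows of $\cL$ and cartesian liftings of those of $\cR$. Then every arrow over $\cL$ is opcartesian and every arrow over $\cR$ is cartesian. The space of arrows from $x$ to $y$ over $rl$ is therefore
\begin{equation}\label{eq:map}
\Map_{rl}(x,y)\simeq\Map_{\cY_{\cod l}}(l_*x,r^*y)\,.
\end{equation}

\begin{Definition}
The isofibration $P$ has the \emph{homotopical classification property} if $\wt P$ is a groupoidal ambifibration and $|\cX_m|\to\wt\cX_m$ is an equivalence for every $m$.

It is \emph{homotopy regular} if, for every cube $I=[1]^n$ with $n\ge0$, the functors (\ref{eq:restr}) for $P^I$ are weak equivalences. Explicitly, for $\lambda\colon\sigma\Rightarrow\tau\colon I\to\cM$, the restriction $\cX_\lambda\to\cX_\sigma$ is a weak equivalence if the components of $\lambda$ lie in $\cL$, and $\cX_\lambda\to\cX_\tau$ is one if they lie in $\cR$.
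\end{Definition}

Ambifibrations are homotopy regular, since the restrictions have adjoints. Homotopy regularity is inherited by changes of base and by $P^{[1]}$. Its defining condition extends from cubes to all finite products of ordinals. Indeed these are retracts of cubes, and retracts of weak equivalences are weak equivalences.

\begin{Theorem}[Homotopical Classification Theorem]\label{thm:hom}
For any isofibration $P\colon\cX\to\cM$, the following are equivalent:
\begin{itemize}
\item[(i)] $P$ is homotopy regular;
\item[(ii)] for every $n\ge0$, every pullback of $P^{[1]^n}$ along a change of base has the homotopical classification property.
\end{itemize}
In this case, the space of arrows of $\wt\cX$ from $x$ to $y$ over $rl$ is the space of paths from $l_*x$ to $r^*y$ in $|\cX_{\cod l}|$.
\end{Theorem}

Here $l_*$ is induced by $|\cX_{\dom l}|\xleftarrow{\simeq}|\cX_l|\to|\cX_{\cod l}|$, and dually for $r^*$. The last statement is (\ref{eq:map}). Passing to the homotopy category of $\wt\cX$ describes the ordinary category of fractions, whose fibers are the fundamental groupoids of the $\cX_m$. For fiberwise opfibrations this is the coinverter factorization of \cite{CMM}.

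We first prove necessity. For sufficiency, the stability of (i) leaves us to show that a homotopy regular $P$ has the property itself. We treat in turn fiberwise opfibrations, arbitrary $P$ over a fibration, and arbitrary factorization systems.

\subsection{Necessity of the condition}

\begin{Lemma}\label{lem:interval}
For any functor $\cE\to[1]$ and any chain $\rho$ in $[1]$, the map $|\cE_\rho|\to\wt\cE_\rho$ is an equivalence.
\end{Lemma}

\begin{proof}
If the first two vertices of $\rho$ coincide, forgetting the first object of a lifting has an adjoint, given by repeating the next object. The same holds at the other end. So $\cE_\rho$ restricts by a weak equivalence to $\cE_i$ if $\rho$ is constant at $i$, and to $\cE_{0\to1}$ otherwise. This gives the Segal condition for the classification diagram. The diagram is complete, because an invertible edge lies over an identity and $|\cE_i|\to|\cE_{1_i}|$ is an equivalence. Now apply Theorem \ref{thm:MG}.
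\end{proof}

Assume (ii), and let $\lambda\colon\sigma\Rightarrow\tau$ have components in $\cL$. Pull $P^I$ back along the change of base $\lambda\colon[1]\to\cM^I$, obtaining $\cE\to[1]$. Then $\wt\cE\to[1]$ is a left fibration, so $\wt\cE_{0\to1}\to\wt\cE_0$ is an equivalence. By the lemma this map is $|\cX_\lambda|\to|\cX_\sigma|$. The case of $\cR$ is dual. \qed

\subsection{Functors over a fibration}

In this subsection, except in Lemma \ref{lem:free}, $(\cL,\cR)$ is the factorization system of a fibration $G\colon\cM\to\cA$.

\begin{Lemma}\label{lem:fof}
A fiberwise opfibration has the homotopical classification property.
\end{Lemma}

\begin{proof}
Let $F=GP$, and let $W_a$ consist of the arrows of $\cX_a$ inverted by $P_a$. Since $P$ is cartesian, the reindexing functors of $F$ preserve these classes. By the dual of Theorem \ref{thm:Hin}, $\wt F=G\wt P$ is a fibration with fibers $\cX_a[W_a^{-1}]$, and $\cX\to\wt\cX$ preserves cartesian arrows. Every $\wt F$-cartesian arrow is thus equivalent to the image of an $F$-cartesian one, so $\wt P$ preserves cartesian arrows. Theorem \ref{thm:Hin} applied to $P_a$ shows that $\wt\cX_a\to\cM_a$ is a left fibration with fibers $|\cX_m|$.

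A $P$-cartesian lifting of $r$ is $F$-cartesian. Its image is $\wt F$-cartesian and lies over $r$, so it is $\wt P$-cartesian.

For $\cL$, it suffices to lift $G$-vertical arrows. Take a lifting $\xi\colon x\to y$ in $\wt\cX_a$, and any $z$ in $\wt\cX$. Decompose the square of mapping spaces expressing that $\xi$ is $\wt P$-opcartesian, tested on $z$, according to the arrows $\alpha\colon a\to\wt Fz$. Since $\wt P$ is cartesian, the part over $\alpha$ is the corresponding square for $\wt\cX_a\to\cM_a$, tested on $\alpha^*z$. That square is a pullback.
\end{proof}

Next we add liftings freely. Let $\cX^+$ be the full subcategory of $P\downarrow\cM$ on the pairs $(x,\,l\colon Px\to m)$ with $l\in\cL$, mapped to $\cM$ by taking $m$. Postcomposition gives opcartesian liftings of the arrows of $\cL$. Dually, the full subcategory $\cX^-$ of $\cM\downarrow P$ on the pairs $(r\colon m\to Px,\,x)$ has cartesian liftings of the arrows of $\cR$. Both are isofibrations over $\cM$, and both receive the functor from $\cX$ given by identity arrows.

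\begin{Lemma}\label{lem:free}
Let $P$ be homotopy regular, for any factorization system. If $I$ is a finite product of ordinals and $\sigma\colon I\to\cM$, then $\cX_\sigma\to\cX^\pm_\sigma$ is a weak equivalence. Consequently $\cX^\pm\to\cM$ is homotopy regular, and $\wt\cX\simeq\wt{\cX^\pm}$ over $\cM$.
\end{Lemma}

\begin{proof}
By duality we consider $\cX^+$. Let $\cJ$ be the full subcategory of $\cM^I/\sigma$ on the transformations with components in $\cL$. It has the terminal object $j=1_\sigma$. Put $\cE=\cX^+_\sigma=\cX^I\times_{\cM^I}\cJ$. The fiber of $\cE\to\cJ$ over $j$ is $\cX_\sigma$, so we must show that $\cE_j\to\cE$ is a weak equivalence.

A chain $\rho\colon[k]\to\cJ$ amounts to a functor $\rho'\colon I\times[k]\to\cM$ with a transformation $\lambda\colon\rho'\Rightarrow\sigma\cdot\mathrm{pr}_I$ having components in $\cL$. We have $\cE_\rho=\cX_{\rho'}$. Let $\rho*j$ be $\rho$ prolonged by $j$. The map $[k]\times[1]\to[k+1]$ that collapses $[k]\times\{1\}$ to the last vertex has a section extending the inclusion of $[k]\times\{0\}$. Hence $\cE_{\rho*j}\to\cE_\rho$ is a retract of $\cX_\lambda\to\cX_{\rho'}$, and is a weak equivalence.

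Write $N$ for the nerve, and form the bisimplicial sets
\[
Z_k=\coprod_{\rho\colon[k]\to\cJ}N\cE_\rho\,,\qquad
Z'_k=\coprod_{\rho\colon[k]\to\cJ}N\cE_{\rho*j}\,.
\]
The inclusion $N\cE_j\to N\cE$ factors as
\[
N\cE_j\longrightarrow\diag Z'\longrightarrow\diag Z\longrightarrow N\cE\,,
\]
where the first map takes constant chains and the last restricts a functor $[k]\times[k]\to\cE$ to the diagonal. We check that all three are weak equivalences.

Since $j$ is terminal, $Z'$ is the part over $j$ of the d\'ecalage of $Z$. It is thus augmented over $N\cE_j$ with an extra degeneracy, and the first map is a section of the augmentation. The second map is a levelwise weak equivalence. Finally, in degree $i$ of the other direction, $Z$ is the nerve of the full subcategory of $\cE^{[i]}$ on the chains vertical over $\cJ$. The inclusion of $\cE$ as the constant chains has an adjoint. So $N\cE\to\diag Z$ is a weak equivalence, and the third map is a retraction of it.

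Homotopy regularity of $\cX^+$ follows at once, and the equivalence of localizations follows from Theorem \ref{thm:MG}.
\end{proof}

\begin{Lemma}\label{lem:overfib}
For the factorization system of a fibration, every homotopy regular isofibration has the homotopical classification property.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:free} applied twice, $\cX\to(\cX^-)^+$ induces equivalences on localizations and on classifying spaces of fibers. By Proposition \ref{prop:fof} and Lemma \ref{lem:fof}, it suffices to show that $(\cX^-)^+$ is an ambifibration. Only the cartesian liftings remain to be found.

Write $P^-\colon\cX^-\to\cM$, and take an object $(y,\,l\colon P^-y\to m)$ and an arrow $r\colon m'\to m$. Let $r'\colon n\to P^-y$ be a $G$-cartesian lifting of $(Gl)^{-1}\cdot Gr$. There is a unique $G$-vertical $l'\colon n\to m'$ with $rl'=lr'$. This square is a pullback, since it has two parallel cartesian sides and lies over a pullback in $\cA$. Let $\kappa\colon y'\to y$ be a $P^-$-cartesian lifting of $r'$.

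We claim that $(\kappa,r)\colon(y',l')\to(y,l)$ is cartesian. Given $(\eta,rv)\colon(z,l'')\to(y,l)$, the pullback provides a unique $w\colon P^-z\to n$ with $r'w=P^-\eta$ and $l'w=vl''$. Then $\eta$ factors uniquely through $\kappa$ over $w$, which is the required factorization.
\end{proof}

\subsection{Arbitrary factorization systems}

The arrow category carries the free factorization system on $\cM$ (Korostenski and Tholen \cite{KT}). We use it to exhibit $\wt\cX$ as a retract of a localization covered by Lemma \ref{lem:overfib}.

Write arrows of $\cN=\cM^{[1]}$ as pairs $(a,b)$, where $a$ is the map between the domains. In this subsection $\cN$ carries the factorization system $(\cL',\cR')$ of the fibration $\dom\colon\cN\to\cM$. Thus $(a,b)\in\cL'$ when $a$ is invertible, and $(a,b)\in\cR'$ when $b$ is.

Choose factorizations $u=r_ul_u$, trivial for identities. Their middle objects define a functor $e\colon\cN\to\cM$ with $e\Delta=1$, where $\Delta m=1_m$. For $(a,b)\colon u\to u'$ we have $e(a,b)\,l_u=l_{u'}a$, so $e(\cL')\subseteq\cL$ by cancellation. Dually $e(\cR')\subseteq\cR$. Hence $e$ is a change of base, although $\Delta$ in general is not.

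Let $P$ be homotopy regular and put $\cX'=e^*\cX$. By Lemma \ref{lem:overfib}, $\wt{\cX'}\to\cN$ is a groupoidal ambifibration with fibers $|\cX_{e(u)}|$.

\begin{Lemma}\label{lem:diag}
The pullback $\cY=\Delta^*\wt{\cX'}\to\cM$ is a groupoidal ambifibration.
\end{Lemma}

\begin{proof}
Let $\cV$ be the class of $w\in\cR'$ for which $e(w)$ is invertible. It has two properties.
\begin{itemize}
\item[(a)] For $w\in\cV$, the map $w^*$ between the fibers of $\wt{\cX'}$ is an equivalence. Indeed $\cX'_w=\cX_{e(w)}$, and $e(w)\in\cL\cap\cR$, so the restrictions to both ends are weak equivalences.
\item[(b)] If $w\in\cV$, $k\in\cL'$, and $kw=w'k'$ is the $(\cL',\cR')$-factorization, then $w'\in\cV$. Indeed $e(w')e(k')=e(k)e(w)\in\cL$, so $e(w')\in\cL\cap\cR$.
\end{itemize}

We claim that $w\in\cV$ has opcartesian liftings. By (a), every object $x$ over $\dom w$ is the source of an arrow $\omega\colon x\to y$ over $w$. Take an arrow $sk$ with $k\in\cL'$ and $s\in\cR'$, starting at $\cod w$, and an object $z$ over its codomain. We must show that precomposition with $\omega$ is an equivalence
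\[
\Map_{sk}(y,z)\longrightarrow\Map_{skw}(x,z)\,.
\]
Choose $\kappa\colon y\to y'$ over $k$, and factor $\kappa\omega\simeq\omega'\kappa'$ over $w'k'$, with $\omega'\colon x'\to y'$. The arrows $\kappa$ and $\kappa'$ are opcartesian, and $s$ has a cartesian lifting at $z$. So our map is identified with precomposition with $\omega'$,
\[
\Map_{1}(y',s^*z)\longrightarrow\Map_{w'}(x',s^*z)\simeq\Map_1(w'^*y',w'^*s^*z)\,.
\]
This is the effect of $w'^*$ on mapping spaces, which is an equivalence by (a) and (b). The claim follows.

For $l\colon m\to m'$ in $\cL$, the arrow $\Delta l$ is the composite
\[
1_m\xrightarrow{(1,l)}l\xrightarrow{(l,1)}1_{m'}
\]
of an arrow of $\cL'$ and an arrow of $\cV$, since $e(l,1)=r_l$ is invertible. So $\Delta l$ has opcartesian liftings. The dual argument gives cartesian liftings of $\Delta r$. These liftings remain universal in the pullback $\cY$.
\end{proof}

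\begin{proof}[End of the proof of Theorem \ref{thm:hom}]
The functors $\cX\to\cX'\to\cX$ over $\Delta$ and $e$ preserve vertical arrows, and their composite is the identity. They exhibit $\wt\cX$ as a retract of $\cY$ over $\cM$. Likewise, $|\cX_m|\to\wt\cX_m$ is a retract of the equivalence $|\cX'_{1_m}|\to\cY_m$, so it is an equivalence.

A functor $\cY\to\cM$ whose fibers are spaces is a groupoidal ambifibration exactly when the maps
\[
\cY_l\to\cY_{\dom l}\,,\qquad
\cY_{(l,v)}\to\cY_l\times_{\cY_{\dom l}}\cY_{vl}
\]
and their duals for $\cR$ are equivalences. These conditions pass to retracts, so Lemma \ref{lem:diag} finishes the proof.
\end{proof}

\section{Applications to crossed extensions}

\subsection{Free presentations of groups}

We begin with a natural functor to which Theorems \ref{thm:sharp} and \ref{thm:hom} apply and the results of \cite{CMMV,CMM} do not.

\begin{Example}\label{ex:free}
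Let $\cX\to\Mod(\Gp)$ be the fiberwise opfibration of crossed extensions of groups
\[
0\to B\to G_2\to G_1\to C\to1
\]
of \cite[Theorem 4.2]{CMMV}. Let $\cX^f$ be the full subcategory where $G_1$ is free. Pulling the crossed module back along the canonical surjection onto $G_1$ from the free group on its underlying set defines a functor $T\colon\cX\to\cX^f$ over $\Mod(\Gp)$, with a vertical transformation $T\Rightarrow1$. So every inclusion $\cX^f_\sigma\to\cX_\sigma$ is a weak equivalence. Therefore $\cX^f\to\Mod(\Gp)$ is $\pi_0$-regular and homotopy regular.

It is not a fiberwise opfibration. The zero extension is terminal in $\cX^f$. A cartesian lifting at it of the cartesian arrow $(\mathbb Z/2,0)\to(1,0)$ would thus give a terminal object among the surjections $G_1\to\mathbb Z/2$ with $G_1$ free. But each of these receives infinitely many morphisms from $\mathbb Z\to\mathbb Z/2$.
\end{Example}

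\subsection{Crossed $n$-fold extensions in Barr-exact categories}

Let $\cC$ be a finitely complete Barr-exact category. For an object $C$, put $\cE=\cC/C$, and let $\Mod_C$ be the abelian category of abelian group objects in $\cE$ \cite{Barr}. Set $\Der(C,B)=\cE(1,B)$. Products and terminal objects below are those of $\cE$.

\begin{Definition}\label{def:xext}
A \emph{crossed $2$-fold extension} of $C$ by $B\in\Mod_C$ is an internal groupoid $U_1\rightrightarrows U_0$ in $\cE$, such that $U_0\to1$ and $U_1\to U_0\times U_0$ are regular epimorphisms, together with a conjugation-invariant identification of its group of loops with $B\times U_0$. A morphism is an internal functor with a compatible map of modules.

For $n\ge2$, a \emph{crossed $(n+1)$-fold extension} of $C$ by $B$ is a short exact sequence $B\to M\to N$ in $\Mod_C$ together with a crossed $n$-fold extension of $C$ by $N$. A morphism is a compatible pair of morphisms.
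\end{Definition}

We obtain categories $\XExt^n_C\to\Mod_C$, with fibers $\XExt^n(C,B)$. Let $\XExt^1(C,B)$ be the groupoid of $B$-torsors in $\cE$. For $n\ge1$ put
\[
H^{n+1}(C,B)=\pi_0\XExt^n(C,B)\,.
\]

In a strongly semi-abelian category, the equivalence between internal groupoids and crossed modules turns Definition \ref{def:xext} into the definition used in \cite[Section 4.3]{CMMV}; see also \cite{Bourn,Rod}. For unital associative algebras over a field it gives the crossed biextensions of \cite[Section 4.4]{CMMV}. As recalled there, $H^{n+1}$ is group cohomology for groups, and Hochschild cohomology for such algebras.

Let $\cT$ be the $\infty$-topos of sheaves on $\cE$ for the topology generated by single regular epimorphisms. The Yoneda embedding into $\cT$ is fully faithful, preserves finite limits, and preserves and reflects regular epimorphisms.

\begin{Lemma}\label{lem:torsor}
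A $B$-torsor in $\cT$ over an object $U$ of $\cE$ is representable.
\end{Lemma}

\begin{proof}
The torsor $T$ becomes trivial over some regular epimorphism $V\to U$. Then $V\times B\to T$ is an epimorphism whose kernel pair is isomorphic to $(V\times_UV)\times B$. This equivalence relation has an effective quotient in $\cE$, which the embedding preserves.
\end{proof}

It follows that $\XExt^2_C\to\Mod_C$ is an opfibration (compare \cite{Bourn}). Indeed, $U_1\to U_0\times U_0$ is a $B$-torsor. For $\beta\colon B\to B'$, the contracted product $U_1\times^BB'$ is representable, and it is a groupoid on $U_0$ under $[g,b][h,b']=[gh,b+b']$. The functor $g\mapsto[g,0]$ is opcartesian: a functor $f$ over $\beta'\beta$ extends uniquely, by $[g,b]\mapsto\beta'(b)\cdot f(g)$.

Let $\Ses$ be the category of short exact sequences in $\Mod_C$, and let $s,q\colon\Ses\to\Mod_C$ take the subobject and the quotient. Pushouts make $s$ an opfibration. Since $\XExt^{n+1}_C=q^*\XExt^n_C$, mapped to $\Mod_C$ through $s$, induction shows that every $\XExt^n_C\to\Mod_C$ is an opfibration.

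Pullback along an arrow of $\cC$ is exact, so all these categories depend pseudofunctorially on $C$. The Grothendieck construction gives a fiberwise opfibration in $\Fib(\cC)$,
\[
\Pi\colon\XExt^n(\cC)\longrightarrow\Mod(\cC)\,.
\]

\begin{Theorem}\label{thm:retakh}
For $n\ge2$, the space $|\XExt^n(C,B)|$ is an infinite loop space, and
\[
\Omega\,|\XExt^n(C,B)|\simeq|\XExt^{n-1}(C,B)|\,.
\]
At every base point,
\[
\pi_i\,|\XExt^n(C,B)|\cong
\begin{cases}
H^{n+1-i}(C,B)&\text{if }1\le i\le n-1,\\
\Der(C,B)&\text{if }i=n,\\
0&\text{if }i>n.
\end{cases}
\]
\end{Theorem}

For abelian $\cC$ this is Retakh's theorem \cite{Ret}. We will construct a sequence of deloopings $\Psi_n$ and compare them with the categories of extensions. Twice we use Quillen's observation that a non-empty ($\infty$-)category with binary products is weakly contractible: for a fixed object $x$, the functor $x\times-$ maps both to the identity and to a constant. Modelling a mapping space by a category of covers is an idea familiar from Jardine's cocycle categories \cite{Jar}.

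Call a functor $\Psi$ from $\Mod_C$ to spaces \emph{left exact} if it preserves finite products and sends short exact sequences to fiber sequences. Its values are pointed by the maps $0\to B$. Put
\[
\Psi_2(B)=\Map_\cT(1,K(B,2))\,.
\]
This is left exact, since short exact sequences of modules remain exact as sheaves. By Lemma \ref{lem:torsor},
\begin{equation}\label{eq:loops}
\Omega\Psi_2(B)\simeq|\XExt^1(C,B)|\,,\qquad\Omega^2\Psi_2(B)\simeq\Der(C,B)\,.
\end{equation}

\begin{Lemma}\label{lem:deloop}
For $n\ge2$ there are left exact functors $\Psi_{n+1}$ with $\Omega\Psi_{n+1}\simeq\Psi_n$, such that every point of $\Psi_{n+1}(B)$ is sent into the base component by some monomorphism $B\to M$.
\end{Lemma}

\begin{proof}
Give $\Mod_C^{op}$ the topology generated by single monomorphisms of $\Mod_C$. By Theorem \ref{thm:Pst}, the left exact functors are the product-preserving sheaves. Since $\Psi_n$ preserves products, it has a pointwise connected delooping that also preserves products. Let $\Psi_{n+1}$ be the sheafification of this delooping. It is left exact by Theorem \ref{thm:Pst}. Sheafification preserves finite limits, so $\Omega\Psi_{n+1}\simeq\Psi_n$. It also preserves effective epimorphisms, so the base point $1\to\Psi_{n+1}$ is one. This is the last assertion.
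\end{proof}

Let $\cK_n\to\Mod_C$ be the left fibration classified by $\Psi_n$. A \emph{comparison} will mean a functor $\XExt^n_C\to\cK_n$ over $\Mod_C$ which is a weak equivalence on each fiber.

\begin{Lemma}\label{lem:two}
A comparison exists for $n=2$.
\end{Lemma}

\begin{proof}
For $(B,c)$ in $\cK_2$, let $\cG_c$ be the pullback of the base point of $K(B,2)$ along $c$. It is a gerbe banded by $B$, functorially in $(B,c)$. Let $\cD$ be the $\infty$-category of triples $(B,c,U\to\cG_c)$, where $U\in\cE$ and $U\to1$ is a regular epimorphism. As $\cG_c$ is connected, the last condition says that $U\to\cG_c$ is an effective epimorphism.

Postcomposition makes $\cD\to\cK_2$ an opfibration. Its fibers are non-empty, since gerbes have local sections. They have binary products: $U\times_{\cG_c}U'$ is a $B$-torsor over $U\times U'$, so it is representable by Lemma \ref{lem:torsor}, and it covers $1$. The fibers are therefore weakly contractible, and $\cD_B\to\Psi_2(B)$ is a weak equivalence for every $B$.

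Taking the \v Cech nerve of $U\to\cG_c$ defines a functor $\cD\to\XExt^2_C$ over $\Mod_C$. It is an equivalence on each fiber. Indeed, groupoid objects in $\cT$ are effective. So internal groupoids in $\cE$ are equivalent to effective epimorphisms $U\to\cG$ with $U$ and $U\times_\cG U$ representable. Under this equivalence, the data in Definition \ref{def:xext} say precisely that $U\to1$ is a cover and $\cG$ is a gerbe banded by $B$. By Theorem \ref{thm:Gir}, such gerbes form the space $\Psi_2(B)$.

Now invert the arrows vertical over $\Mod_C$. By Theorem \ref{thm:Hin}, the functors $\XExt^2_C\leftarrow\cD\to\cK_2$ become fiberwise equivalences of left fibrations, hence equivalences. Composing with the localization functor of $\XExt^2_C$ gives the comparison.
\end{proof}

\begin{Lemma}\label{lem:step}
A comparison for $n$ induces one for $n+1$.
\end{Lemma}

\begin{proof}
Write $\Psi=\Psi_{n+1}$. For a short exact sequence $B\to M\to N$, left exactness gives a fiber sequence
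\begin{equation}\label{eq:fibseq}
\Psi_n(N)\simeq\Omega\Psi(N)\xrightarrow{\ \partial\ }\Psi(B)\longrightarrow\Psi(M)\,,
\end{equation}
natural on $\Ses$. The given comparison and $\partial$ define a functor
\[
\XExt^{n+1}_C=q^*\XExt^n_C\longrightarrow q^*\cK_n\longrightarrow\cK_{n+1}
\]
over $\Mod_C$. Restrict it to the fiber over $B$. The first arrow is then a fiberwise weak equivalence between opfibrations over $\Ses_B$, hence a weak equivalence. The second induces the map
\[
\colim_{(B\to M\to N)\in\Ses_B}\Psi_n(N)\longrightarrow\Psi(B)\,.
\]

Colimits of spaces are stable under pullback. By (\ref{eq:fibseq}), the fiber of this map over $y$ is therefore the colimit of the functor $T_y$ on $\Ses_B$, where $T_y(M)$ is the space of paths in $\Psi(M)$ from the image of $y$ to the base point. This colimit is the classifying space of the $\infty$-category of elements of $T_y$, which is non-empty by Lemma \ref{lem:deloop}.

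The category $\Ses_B$ is equivalent to that of monomorphisms out of $B$. It has the binary products $B\to M\oplus M'$, and $T_y$ preserves them because $\Psi$ preserves products. So the $\infty$-category of elements has binary products, and is weakly contractible. All fibers of the displayed map are thus contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retakh}]
By Lemmas \ref{lem:two} and \ref{lem:step}, $|\XExt^n(C,B)|\simeq\Psi_n(B)$ for all $n\ge2$. By Lemma \ref{lem:deloop} this is an infinite loop space, so its components are all equivalent. The same lemma and (\ref{eq:loops}) identify its iterated loop spaces.
\end{proof}

\subsection{Obstruction theory in every length}

A \emph{weak morphism} of crossed $n$-fold extensions is an arrow of the $\infty$-categorical localization of $\XExt^n(\cC)$ at the $\Pi$-vertical arrows.

\begin{Corollary}\label{cor:obs}
Let $n\ge2$. Let $x$ and $y$ be crossed $n$-fold extensions of $C$ by $B$ and of $C'$ by $B'$, and let $\gamma\colon C\to C'$ and $\beta\colon B\to\gamma^*B'$ be given.
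\begin{itemize}
\item[(i)] A weak morphism $x\to y$ over $(\gamma,\beta)$ exists if and only if $\beta_*[x]=\gamma^*[y]$ in $H^{n+1}(C,\gamma^*B')$.
\item[(ii)] In that case, the space of such weak morphisms is equivalent to $|\XExt^{n-1}(C,\gamma^*B')|$. Its homotopy groups are $H^{n-i}(C,\gamma^*B')$ for $1\le i\le n-2$, then $\Der(C,\gamma^*B')$ for $i=n-1$, and zero above.
\item[(iii)] The arrows $x\to y$ over $(\gamma,\beta)$ in the ordinary category of fractions then form a simply transitive $H^n(C,\gamma^*B')$-set.
\end{itemize}
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:hom}, the space in question is the space of paths from $\beta_*x$ to $\gamma^*y$ in $|\XExt^n(C,\gamma^*B')|$. It is non-empty exactly when these points lie in the same component, and it is then a torsor under the loop space at $\gamma^*y$. Theorem \ref{thm:retakh} gives (ii), and taking components gives (iii).
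\end{proof}

For groups and $n=2$, parts (i) and (iii) recover the classification of butterflies in \cite{Obs}. Part (ii) shows what is lost by inverting vertical arrows only in ordinary categories: for $n\ge2$, every non-zero derivation contributes to a higher homotopy group of the space of weak morphisms.

\appendix

\section{Quoted results on localizations and sheaves}

We follow \cite{HTT} for $\infty$-categories, but say ``(op)fibration'' for (co)cartesian fibration.

\begin{Theorem}[{\cite[Theorem 3.8]{MG}}]\label{thm:MG}
Let $W$ be a subcategory of $\cX$ containing all isomorphisms. Its \emph{classification diagram} is the simplicial space whose $n$-th term is the classifying space of the category of functors $[n]\to\cX$ and natural transformations with components in $W$. The reflection of this diagram into complete Segal spaces represents $\cX[W^{-1}]$.
\end{Theorem}

Suppose $W$ consists of the arrows inverted by an isofibration $P\colon\cX\to\cM$. By Quillen's Theorem B, the $n$-th term maps to the groupoid of chains $\sigma\colon[n]\to\cM$ with homotopy fibers $|\cX_\sigma|$. Hence a functor between isofibrations over $\cM$ which induces weak equivalences on all these $\cX_\sigma$ induces an equivalence of localizations.

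\begin{Theorem}[{\cite[Section 2.1]{Hin}; see also \cite[Section 4]{Hau}}]\label{thm:Hin}
Let $\cX\to\cA$ be an opfibration of $\infty$-categories, and let $W_a\subseteq\cX_a$ be classes of arrows, containing the equivalences and preserved by transport. The localization of $\cX$ at their union is an opfibration over $\cA$ with fibers $\cX_a[W_a^{-1}]$, and the localization functor preserves opcartesian arrows. In particular, inverting all vertical arrows gives a left fibration with fibers $|\cX_a|$.
\end{Theorem}

\begin{Theorem}[{\cite[Chapter IV]{Gir}; \cite[Section 7.2.2]{HTT}}]\label{thm:Gir}
For a sheaf of abelian groups $B$ on a site, pulling back the base point of $K(B,2)$ gives an equivalence from $\Map(1,K(B,2))$ to the space of gerbes banded by $B$. Every morphism of gerbes which is the identity on the band is an equivalence.
\end{Theorem}

\begin{Theorem}[{\cite[Section 2]{Pst}}]\label{thm:Pst}
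Let $\cB$ be a small abelian category, and give $\cB^{op}$ the topology generated by single monomorphisms of $\cB$. Sheafification preserves the property of a functor from $\cB$ to spaces of preserving finite products. A functor with this property is a sheaf if and only if it sends short exact sequences to fiber sequences.
\end{Theorem}

We also use that a product-preserving functor from an additive category to spaces lifts canonically to connective spectra \cite{GGN}.

\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis, Fibrations of $\infty$-categories, arXiv:1702.02681.

\bibitem{Barr} M. Barr, Exact categories, in: Lecture Notes in Math. 236, Springer (1971) 1--120.

\bibitem{Bourn} D. Bourn, Aspherical abelian groupoids and their directions, J. Pure Appl. Algebra 168 (2002) 133--146.

\bibitem{CMM} A. S. Cigoli, S. Mantovani and G. Metere, Discrete and conservative reflections of fibrations, arXiv:1909.10822.

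\bibitem{H3} A. S. Cigoli, S. Mantovani and G. Metere, The third cohomology 2-group, arXiv:2306.09721.

\bibitem{CMMV} A. S. Cigoli, S. Mantovani, G. Metere and E. M. Vitale, Fibered aspects of Yoneda's regular span, arXiv:1806.02376. Numbering refers to the version of June 2018.

\bibitem{Obs} A. S. Cigoli, S. Mantovani, G. Metere and E. M. Vitale, Fibred categorical theory of obstruction and classification of morphisms, arXiv:2104.06362.

\bibitem{CLL} B. Cnossen, T. Lenz and S. Linskens, Universality of span 2-categories and the construction of 6-functor formalisms, arXiv:2505.19192.

\bibitem{Gei} T. Gei\ss, Factorization systems on $\infty$-categories: un/straightening and monadicity, arXiv:2608.29261.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, Universality of multiplicative infinite loop space machines, Algebr. Geom. Topol. 15 (2015) 3107--3153.

\bibitem{Gir} J. Giraud, Cohomologie non ab\'elienne, Springer (1971).

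\bibitem{Hau} R. Haugseng, Rectification of enriched $\infty$-categories, Algebr. Geom. Topol. 15 (2015) 1931--1982.

\bibitem{Hin} V. Hinich, Dwyer--Kan localization revisited, Homology Homotopy Appl. 18 (2016) 27--48.

\bibitem{Jar} J. F. Jardine, Cocycle categories, in: Algebraic Topology, Abel Symposia 4, Springer (2009) 185--218.

\bibitem{Jur} B. Juran, On orthogonal factorization systems and double categories, arXiv preprint (2025).

\bibitem{KT} M. Korostenski and W. Tholen, Factorization systems as Eilenberg--Moore algebras, J. Pure Appl. Algebra 85 (1993) 57--72.

\bibitem{HTT} J. Lurie, Higher Topos Theory, Princeton University Press (2009).

\bibitem{MG} A. Mazel-Gee, The universality of the Rezk nerve, Algebr. Geom. Topol. 19 (2019) 3217--3260.

\bibitem{NR} A. Neeman and V. Retakh, Extension categories and their homotopy, Compositio Math. 102 (1996) 203--242.

\bibitem{Pst} P. Pstr\c{a}gowski, Synthetic spectra and the cellular motivic category, Invent. Math. 232 (2023) 553--681.

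\bibitem{Ret} V. S. Retakh, Homotopic properties of categories of extensions, Russian Math. Surveys 41 (1986) 217--218.

\bibitem{Rod} D. Rodelo, Directions for the long exact cohomology sequence in Moore categories, Appl. Categ. Structures 17 (2009) 387--418.

\bibitem{Y60} N. Yoneda, On Ext and exact sequences, J. Fac. Sci. Univ. Tokyo Sect. I 8 (1960) 507--576.

\end{thebibliography}
\end{document}
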